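\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\gp}[2]{(#1\,|\,#2)}

\begin{document}

\title[A short proof of subgroup mixing]{A short proof of subgroup mixing for groups acting on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hull, Minasyan and Osin proved that, for an acylindrically hyperbolic group with trivial finite radical, the conjugation action on the closure of the set of infinite index convex cocompact subgroups is topologically $\mu$-mixing. We give a short elementary proof, based on a stopping time and a ping-pong argument. It quotes no theorem about random walks on hyperbolic spaces, and it works for every measure $\mu$ whose support generates the group as a semigroup. The same argument applies to relatively quasi-convex subgroups of relatively hyperbolic groups.
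\end{abstract}

\maketitle

\section{Introduction}

All groups below are countable, and all actions on metric spaces are isometric. The subgroups of a group $G$ form a closed subspace $\Sub(G)$ of $2^G$, on which $G$ acts by conjugation: $g(H)=gHg^{-1}$. The purpose of this paper is to give a simple proof of the mixing theorem of Hull, Minasyan and Osin \cite{HMO} for this action. We first recall the terms in which it is stated.

\subsection{Topological \texorpdfstring{$\mu$}{mu}-mixing}
Let $\mu$ be a probability measure on $G$. The associated \emph{random walk} is the sequence $w_0=1$, $w_n=g_1\cdots g_n$, where the $g_i$ are independent and have law $\mu$. Thus $w_n$ has law $\mu^{*n}$. We call $\mu$ \emph{generating} if its support generates $G$ as a semigroup.

\begin{defn}[\cite{HMO}]
An action of $G$ on a topological space is \emph{topologically $\mu$-mixing} if, for all non-empty open sets $U$ and $V$,
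\[
\lim_{n\to\infty}\PP\bigl(w_n(U)\cap V\ne\emptyset\bigr)=1.
\]
\end{defn}

By the union bound, a single element then serves any finite number of pairs $(U,V)$. In other words, such an action is highly topologically transitive.

\subsection{Actions on hyperbolic spaces}
An action of $G$ on a hyperbolic geodesic space $S$ is \emph{partially WPD} if some element of $G$ is loxodromic and WPD (see Section~\ref{sec:back}). A subgroup is \emph{convex cocompact} if its action on $S$ is metrically proper and has quasi-convex orbits. We write $\Sub_\infty^{cc}(G\curvearrowright S)$ for the set of convex cocompact subgroups of infinite index.

\begin{thm}\label{thm:main}
Let $G\curvearrowright S$ be a partially WPD action on a hyperbolic space, where $G$ is not virtually cyclic and has no non-trivial finite normal subgroups. Then, for every generating probability measure $\mu$ on $G$, the conjugation action of $G$ on the closure of $\Sub_\infty^{cc}(G\curvearrowright S)$ in $\Sub(G)$ is topologically $\mu$-mixing.
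\end{thm}

This contains the main theorem of \cite{HMO}, both as it is stated in the introduction there (Theorem~1.3) and in its general form (Theorem~6.9). The latter requires the support of $\mu$ to move a point of $S$ by a bounded amount. We need no such assumption and no moment condition. A small addition to the proof gives the relative version \cite[Theorems~1.5 and~7.10]{HMO}, again for all generating measures.

\begin{thm}\label{thm:rel}
Let $G$ be hyperbolic relative to a finite family of proper subgroups. Assume that $G$ is not virtually cyclic and has no non-trivial finite normal subgroups. Then, for every generating probability measure $\mu$ on $G$, the conjugation action of $G$ on the closure of the set of infinite index relatively quasi-convex subgroups is topologically $\mu$-mixing.
\end{thm}

\subsection{Earlier work and the idea of the proof}
Given $H,K\in\Sub_\infty^{cc}(G\curvearrowright S)$, one has to find, with high probability, a subgroup $L$ close to $H$ such that $w_n^{-1}Lw_n$ is close to $K$. We take the candidate $L=\langle H,w_nKw_n^{-1}\rangle$ from \cite{HMO}, where it is analysed in two stages. First, Sections~4 and~5 of that paper construct a loxodromic WPD element transverse to $H$ and $K$. This element is then the input to a theorem of Abbott and Hull \cite[Theorem~3.2]{AH}, which in turn rests on the drift and matching estimates of Maher and Tiozzo \cite{MT1,MT2}. Independently, Azuelos and Gaboriau \cite{AG} obtained high topological transitivity for hyperbolic groups and for certain groups acting on trees. Bontemps \cite{Bon} has since studied $\mu$-mixing for Baumslag--Solitar groups.

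Our proof needs neither stage. Cut the walk into halves, $w_n=ab$, so that $L$ is conjugate to $\langle a^{-1}Ha,\,bKb^{-1}\rangle$. Seen from a basepoint of $S$, the non-trivial elements of $a^{-1}Ha$ all lie far away in the direction of $a^{-1}$, and those of $bKb^{-1}$ lie far away in the direction of $b$. Since $a$ and $b$ are independent, these directions differ, and ping-pong applies. The claim about $a^{-1}Ha$ comes from a stopping time. The WPD condition does not let the walk stay forever near the orbit of $H$, or among the points that a given $g\ne1$ moves by a bounded amount. Once the walk has left such a region, it is unlikely to turn back.

Several ingredients are familiar, and we reprove them in the form we need. Lemma~\ref{lem:chain} is the usual estimate for broken geodesics (see, e.g., \cite{Gou}). The counting argument in Lemma~\ref{lem:syndH} is that of \cite[Proposition~4.6]{HMO}. Lemma~\ref{lem:syndg} is a relative of the topological freeness of the boundary action \cite{AD}. Lemma~\ref{lem:shadow} is the decay of shadows, known from \cite{MT1,Gou}; our proof combines the Schottky decomposition of $\mu^{*k}$ used in \cite{BMSS,Gou} with the classical maximum principle. Cutting a walk at its midpoint is a device from \cite{MT1}, and Proposition~\ref{prop:pp} is a combination theorem in the spirit of \cite{Git}.

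\subsection{Organization of the paper}
Section~\ref{sec:back} fixes notation and lists the standard facts that we quote. In Section~\ref{sec:synd} we use the WPD condition to show that two kinds of subsets of $G$ are syndetic. Section~\ref{sec:rw} contains the probabilistic estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mix}, and Theorem~\ref{thm:rel} in Section~\ref{sec:rel}.

\section{Background}\label{sec:back}

Until the end of Section~\ref{sec:mix}, $G$, $S$ and $\mu$ are as in Theorem~\ref{thm:main}.

\subsection{Gromov products}
Fix a basepoint $s\in S$. For $g,h\in G$, put
\[
|g|=\d(s,g(s)),\qquad \gp{g}{h}=\tfrac12\bigl(|g|+|h|-|g^{-1}h|\bigr).
\]
Then $0\le\gp gh=\gp hg\le|g|$. The definition and the triangle inequality give
\begin{equation}\label{eq:id}
\gp{g}{gx}=|g|-\gp{g^{-1}}{x}\qquad\text{and}\qquad \gp{gx}{gy}\le |g|+\gp xy .
\end{equation}
Since $S$ is hyperbolic, there is $\delta\ge1$ such that
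\begin{gather}
\gp xz\ge\min\{\gp xy,\gp yz\}-\delta,\label{eq:hyp}\\
\d\bigl(z(s),[s,x(s)]\bigr)\le\gp{z^{-1}}{z^{-1}x}+\delta\label{eq:geod}
\end{gather}
for all $x,y,z\in G$ and every geodesic $[s,x(s)]$; see \cite[Chapter~III.H.1]{BH}. We mostly use \eqref{eq:hyp} in the following form:
\begin{equation}\label{eq:move}
\gp xy\le C\ \text{ and }\ \gp yz>C+\delta\quad\Longrightarrow\quad\gp xz\le C+\delta .
\end{equation}

\begin{lem}\label{lem:chain}
Let $g_1,\dots,g_m\in G$, where $m\ge2$. Suppose that $\gp{g_i^{-1}}{g_{i+1}}\le C$ for $1\le i<m$, and that $|g_i|>2C+2\delta$ for $1<i<m$. Then
\[
\gp{g_1^{-1}}{g_2\cdots g_m}\le C+\delta\quad\text{and}\quad |g_1\cdots g_m|\ge\sum_{i=1}^m|g_i|-2(m-1)(C+\delta).
\]
\end{lem}

\begin{proof}
The first inequality is clear for $m=2$. For $m>2$, \eqref{eq:id} and induction give
\[
\gp{g_2}{g_2\cdots g_m}=|g_2|-\gp{g_2^{-1}}{g_3\cdots g_m}>C+\delta,
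\]
so it follows from \eqref{eq:move}. The second inequality follows from the first by induction, because $|g_1g|=|g_1|+|g|-2\gp{g_1^{-1}}{g}$ for every $g$.
\end{proof}

In particular, the case $m=3$ gives
\begin{equation}\label{eq:three}
\gp xg\le C,\ \ \gp{g^{-1}}y\le C,\ \ |g|>2C+2\delta\quad\Longrightarrow\quad\gp x{gy}\le C+\delta .
\end{equation}

\subsection{Loxodromic elements and convex cocompact subgroups}
An element $f\in G$ is \emph{loxodromic} if $n\mapsto f^n(s)$ is a quasi-isometric embedding of $\Z$. If $f$ is also \emph{WPD} then, by definition, for every $r\ge0$ there is a power $u$ of $f$ such that
\begin{equation}\label{eq:wpd}
\{g\in G\mid |g|\le r,\ |u^{-1}gu|\le r\}\ \text{ is finite.}
\end{equation}
Two loxodromic elements $f$ and $f'$ are \emph{independent} if they have no common limit point in $\partial S$ or, equivalently, if $\gp{f^m}{f'^{\,n}}$ is bounded over all $m,n\in\Z$. Besides \eqref{eq:hyp} and \eqref{eq:geod}, the proof of Theorem~\ref{thm:main} quotes only two standard geometric facts.
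\begin{enumerate}
\item[(F1)] A group that is not virtually cyclic and has a loxodromic WPD element $f$ contains infinitely many pairwise independent loxodromic elements. (Conjugate $f$ by representatives of the cosets of its maximal elementary subgroup; see \cite[Proposition~6]{BF} and \cite[Section~6.1]{DGO}.)
\item[(F2)] A subgroup is convex cocompact if and only if it is finitely generated and its orbit map at some (equivalently, any) point of $S$ is a quasi-isometric embedding \cite[Lemma~2.5]{AMS}. In particular, convex cocompactness is invariant under conjugation.
\end{enumerate}

\begin{lem}\label{lem:schottky}
For every $M\ge1$ there are loxodromic elements $f_1,\dots,f_M\in G$ and $B\ge0$ with the following property. For each $x\in G$, all but at most one index $i$ satisfy $\gp{x}{f_i^n}\le B$ for all $n\in\Z$.
\end{lem}

\begin{proof}
By (F1), we can choose the $f_i$ and $B$ so that $\gp{f_i^m}{f_j^n}\le B-\delta$ whenever $i\neq j$. Now apply \eqref{eq:hyp}.
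\end{proof}

\section{Syndetic sets}\label{sec:synd}

A set $Z\subseteq G$ is \emph{syndetic} if there is a finite set $T\subseteq G$ such that $xT$ meets $Z$ for every $x\in G$.

\begin{lem}\label{lem:syndH}
Let $H\leqslant G$ have infinite index and act properly on $S$. Then, for every $r\ge0$, the set $Z=\{z\in G\mid\d(z(s),H(s))>r\}$ is syndetic.
\end{lem}

\begin{proof}
Choose $u$ as in \eqref{eq:wpd} for the constant $2r$, and let
\[
P=\{x\in G\mid x\notin Z,\ xu\notin Z\}.
\]
This set is a union of cosets $Hx$, and we claim that there are finitely many of them. Each has a representative $x$ with $|x|\le r$, and for this $x$ there is $h\in H$ with $|h^{-1}xu|\le r$. Then $|h|\le2r+|u|$, which leaves finitely many possibilities for $h$. If two such representatives $x$ and $x'$ have the same $h$, then $g=x^{-1}x'$ satisfies $|g|\le2r$ and $|u^{-1}gu|\le2r$. So the claim follows from the choice of $u$.

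Write $P=HA$ with $A$ finite. As $H$ has infinite index, there is $y\in G\setminus P$. Put $T_0=\{1\}\cup A^{-1}y$. No translate $xT_0$ is contained in $P$: if $x\in Ha$ with $a\in A$, then $xa^{-1}y$ lies in $Hy$, which is disjoint from $P$. Hence we can take $T=T_0\cup T_0u$.
\end{proof}

\begin{lem}\label{lem:syndg}
For every $g\in G\setminus\{1\}$ and $r\ge0$, the set $\{z\in G\mid|z^{-1}gz|>r\}$ is syndetic.
\end{lem}

\begin{proof}
Consider the normal subgroup $E=\{a\in G\mid\sup_{z\in G}|z^{-1}az|<\infty\}$. We first show that it is trivial. Take $f_1,f_2,f_3$ and $B$ from Lemma~\ref{lem:schottky}. Given $a\in G$, there is $i$ such that $\gp{a^{\pm1}}{f_i^n}\le B$ for all $n$. If $|a|>2B+2\delta$, then Lemma~\ref{lem:chain} gives $|f_i^{-n}af_i^n|\ge2|f_i^n|-4(B+\delta)$, so $a\notin E$. Thus every element of $E$, and therefore every conjugate of it, moves $s$ by at most $2B+2\delta$. By \eqref{eq:wpd}, $E$ is finite, and hence $E=\{1\}$.

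Now choose $u$ as in \eqref{eq:wpd} for the constant $r$. For each of the finitely many $a\ne1$ with $|a|\le r$ and $|u^{-1}au|\le r$, pick $t_a\in G$ with $|t_a^{-1}at_a|>r$. Let $T$ consist of $1$, $u$ and the elements $t_a$. Then every $a\ne1$ satisfies $|t^{-1}at|>r$ for some $t\in T$. It remains to take $a=x^{-1}gx$.
\end{proof}

\section{Random walks}\label{sec:rw}

The first lemma says that the walk is unlikely to go far in any prescribed direction.

\begin{lem}\label{lem:shadow}
For every $\e>0$ there is $C\ge0$ such that $\PP\bigl(\gp{w_n}{y}>C\bigr)\le\e$ for all $n\ge0$ and all $y\in G$.
\end{lem}

\begin{proof}
The function $p(C)=\sup_{n,y}\PP(\gp{w_n}y>C)$ is non-increasing, and we must show that its limit $p_\infty$ at infinity is $0$. Fix $M$, and take $f_1,\dots,f_M$ and $B$ from Lemma~\ref{lem:schottky}. Each $f_i$ lies in the support of some $\mu^{*k_i}$. If $k$ is a large common multiple of the $k_i$, then the elements $t_i=f_i^{k/k_i}$ lie in the support of $\mu^{*k}$ and satisfy $|t_i|>2B+2\delta$. They are distinct, by Lemma~\ref{lem:schottky} with $x=t_i$. So, for some $\alpha>0$,
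\[
\mu^{*k}=\alpha\,\mathbf 1_{\{t_1,\dots,t_M\}}+\lambda,
\]
where $\lambda$ is a non-negative measure of total mass $1-M\alpha$.

Let $C\ge B+\delta$. For any $v,y\in G$, all but at most two indices $i$ satisfy $\gp y{t_i}\le B$ and $\gp{t_i^{-1}}v\le B$. For these, $\gp{t_iv}y\le C$ by \eqref{eq:three}. For an arbitrary $t\in G$, we have $\gp{tv}y\le|t|+\gp v{t^{-1}y}$ by \eqref{eq:id}. Hence, for $n\ge k$,
\begin{align*}
\PP\bigl(\gp{w_n}y>C\bigr)&=\sum_{t\in G}\mu^{*k}(t)\,\PP\bigl(\gp{tw_{n-k}}y>C\bigr)\\
&\le2\alpha+\sum_{t\in G}\lambda(t)\,p(C-|t|).
\end{align*}
For $n<k$ the left-hand side is at most $\max_{j<k}\PP(|w_j|>C)$, which tends to $0$ as $C\to\infty$. Take the supremum over $n$ and $y$, and let $C\to\infty$. By dominated convergence, $p_\infty\le2\alpha+(1-M\alpha)p_\infty$, that is, $p_\infty\le2/M$. Since $M$ is arbitrary, $p_\infty=0$.
\end{proof}

Next we apply this estimate from the moment at which the walk enters a syndetic set.

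\begin{lem}\label{lem:stop}
Let $\e$ and $C$ be as in Lemma~\ref{lem:shadow}. Let $Z\subseteq G$ be syndetic, and for each $z\in Z$ let $Y_z\subseteq G$ have at most two elements. Then there is $D$ such that, for every $n\ge D$, with probability at least $1-3\e$ we can write
\[
w_n=zv,\quad\text{where } z\in Z,\ \ |z|\le D,\ \text{ and }\ \gp vy\le C\text{ for all }y\in Y_z.
\]
\end{lem}

\begin{proof}
Let $T$ be a finite set all of whose left translates meet $Z$. Each element of $T$ lies in the support of some $\mu^{*j}$. So there are $k$ and $\alpha>0$ such that, whatever its current position, the walk visits $Z$ within the next $k$ steps with probability at least $\alpha$. The time $\tau$ of its first visit to $Z$ is therefore finite almost surely. Choose $D$ so that $\tau\le D$ and $|w_\tau|\le D$ with probability at least $1-\e$. Conditionally on $\tau=j\le n$ and $w_j=z$, the element $v=z^{-1}w_n$ has law $\mu^{*(n-j)}$. Apply Lemma~\ref{lem:shadow} to each $y\in Y_z$.
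\end{proof}

For $H\leqslant G$ and $w\in G$, define
\[
\rho_H(w)=\sup\bigl\{\gp wx \bigm| x\in H\cup(H\setminus\{1\})w\bigr\}.
\]
This measures how long a geodesic from $s$ to $w(s)$ follows either the orbit $H(s)$ or one of its own translates by $H\setminus\{1\}$. A sequence of random variables $\xi_n\geq 0$ is \emph{tight} if, for every $\e>0$, there is $D$ such that $\PP(\xi_n>D)\le\e$ for all large $n$.

\begin{prop}\label{prop:tight}
We have $|w_n|\to\infty$ in probability. Moreover, for every $H\in\Sub_\infty^{cc}(G\curvearrowright S)$, the sequence $\rho_H(w_n)$ is tight.
\end{prop}

\begin{proof}
In Steps 1--3 we fix an arbitrary $\e>0$, take $C$ from Lemma~\ref{lem:shadow}, and apply Lemma~\ref{lem:stop}. The resulting estimates hold with probability at least $1-3\e$ for all large $n$.

\smallskip
\emph{Step 1: $|w_n|\to\infty$ in probability.} Given $R\geq 0$, let $Z=\{z\mid|z|>R+C\}$ and $Y_z=\{z^{-1}\}$. The set $Z$ is syndetic by Lemma~\ref{lem:syndH} for the trivial subgroup. By \eqref{eq:id},
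\[
|w_n|\ge\gp z{zv}=|z|-\gp{z^{-1}}v>R.
\]

\emph{Step 2: $\sup_{h\in H}\gp{w_n}h$ is tight.} Since $H(s)$ is quasi-convex, there is $r$ such that
\begin{equation}\label{eq:qc}
\d(z(s),H(s))>r\quad\Longrightarrow\quad\d\bigl(z(s),[s,h(s)]\bigr)>C+2\delta\ \text{ for all }h\in H.
\end{equation}
Let $Z=\{z\mid\d(z(s),H(s))>r\}$, which is syndetic by Lemma~\ref{lem:syndH}, and let $Y_z=\{z^{-1}\}$. For $z\in Z$ and $h\in H$, we have $\gp{z^{-1}}{z^{-1}h}>C+\delta$ by \eqref{eq:geod}. As $\gp v{z^{-1}}\le C$, it follows from \eqref{eq:id} and \eqref{eq:move} that
\[
\gp{w_n}h\le|z|+\gp v{z^{-1}h}\le D+C+\delta\quad\text{for all }h\in H.
\]

\emph{Step 3: $\gp{w_n}{gw_n}$ is tight for each $g\ne1$.} Let $Z=\{z\mid|z^{-1}gz|>2C+2\delta\}$, which is syndetic by Lemma~\ref{lem:syndg}, and let $Y_z=\{z^{-1}g^{\pm1}z\}$. By \eqref{eq:id} and \eqref{eq:three},
\[
\gp{w_n}{gw_n}\le|z|+\gp v{z^{-1}gzv}\le D+C+\delta .
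\]

\emph{Step 4: $\rho_H(w_n)$ is tight.} Let $\e>0$. By Step~2 there is $D$ such that, for large $n$, with probability at least $1-\e$ we have $\gp{w_n}h\le D$ for all $h\in H$. On this event, \eqref{eq:three} gives $\gp{w_n}{hw_n}\le D+\delta$ for every $h\in H$ with $|h|>2D+2\delta$. As $H$ acts properly, only finitely many elements of $H\setminus\{1\}$ remain, and Step~3 applies to each of them.
\end{proof}

\section{Ping-pong and \texorpdfstring{$\mu$}{mu}-mixing}\label{sec:mix}

The following proposition involves no randomness.

\begin{prop}\label{prop:pp}
Let $H,K\leqslant G$ be convex cocompact, let $\mathcal F\subseteq G$ be finite, and let $C\ge0$. Then there is $R$ with the following property. Suppose that $a,b\in G$ satisfy
\begin{equation}\label{eq:good}
\rho_H(a)\le C,\quad\rho_K(b^{-1})\le C,\quad\gp{a^{-1}}b\le C,\quad|a|\ge R,\quad|b|\ge R,
\end{equation}
and put $w=ab$ and $L=\langle H,wKw^{-1}\rangle$. Then
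\begin{enumerate}
\item[(a)] $L$ is convex cocompact;
\item[(b)] $L\cap\mathcal F=H\cap\mathcal F$ and $w^{-1}Lw\cap\mathcal F=K\cap\mathcal F$;
\item[(c)] $L$ has infinite index in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $f_1,f_2,f_3$ and $B$ from Lemma~\ref{lem:schottky}, and put $C_1=C+2\delta$. Choose $\ell>4(C_1+\delta)+B$ such that $\ell>|g|$ for all $g\in\mathcal F$, and set $R=\ell+C$. Let
\[
H'=a^{-1}Ha,\qquad K'=bKb^{-1},\qquad L'=\langle H',K'\rangle=a^{-1}La,
\]
and consider the sets
\[
X=a^{-1}H\cup(H'\setminus\{1\}),\qquad Y=bK\cup(K'\setminus\{1\}).
\]
For $x\in X$, we have $ax\in H\cup(H\setminus\{1\})a$, so $\gp{a^{-1}}x=|a|-\gp a{ax}\ge\ell$ by \eqref{eq:id}. The same computation applies to $Y$. Thus
\begin{equation}\label{eq:dir}
|x|\ge\gp{a^{-1}}x\ge\ell\quad\text{and}\quad|y|\ge\gp by\ge\ell\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
Since $\gp{a^{-1}}b\le C$, two applications of \eqref{eq:move} give $\gp xy\le C_1$ for all $x\in X$ and $y\in Y$.

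Call a product $g=g_1\cdots g_m$ \emph{alternating} if $|g_i|\ge\ell$ for all $i$ and, for each $i<m$, one of $g_i^{-1}$ and $g_{i+1}$ lies in $X$ and the other in $Y$. For such a product, Lemma~\ref{lem:chain} and \eqref{eq:id} give
\begin{equation}\label{eq:alt}
|g|\ge\frac12\sum_{i=1}^m|g_i|\qquad\text{and}\qquad\gp{g_1}g\ge\ell-C_1-\delta .
\end{equation}
(Both are obvious if $m=1$.) Every non-trivial element of $L'$ is an alternating product of non-trivial elements of $H'$ and $K'$.

\smallskip
(a) Fix finite generating sets of $H'$ and $K'$. By (F2), and because $\ell\ge1$, there is $c$ such that every non-trivial element $x$ of $H'$ or $K'$ has word length at most $c|x|$. By \eqref{eq:alt}, every $g\in L'$ has length at most $2c|g|$ with respect to the union of these generating sets. Hence the orbit map of $L'$ is a quasi-isometric embedding, and $L$ is convex cocompact by (F2).

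\smallskip
(b) Every element of $L\setminus H=a(L'\setminus H')a^{-1}$ has the form
\[
(ha)\,y_1x_1y_2\cdots x_{k-1}y_k\,(a^{-1}h'),
\]
where $k\ge1$, $h,h'\in H$, $x_i\in H'\setminus\{1\}$ and $y_i\in K'\setminus\{1\}$. This product is alternating, because $(ha)^{-1}$ and $a^{-1}h'$ lie in $X$. It has at least three factors, so by \eqref{eq:alt} it moves $s$ by at least $\ell$, and therefore does not belong to $\mathcal F$. This proves the first equality. The second follows by exchanging the roles of $(H,a)$ and $(K,b^{-1})$.

\smallskip
(c) Let $g\in L'\setminus\{1\}$. By \eqref{eq:dir}, \eqref{eq:alt} and \eqref{eq:hyp}, one of $\gp{a^{-1}}g$ and $\gp bg$ is at least $\ell-C_1-2\delta>B$. On the other hand, Lemma~\ref{lem:schottky} provides $i\in\{1,2,3\}$ such that $\gp{a^{-1}}{f_i^n}\le B$ and $\gp b{f_i^n}\le B$ for all $n$. So $L'$ meets the infinite group $\langle f_i\rangle$ trivially. Hence $L'$ and $L$ have infinite index.
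\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ and $V$ be non-empty open subsets of the closure of $\Sub_\infty^{cc}(G\curvearrowright S)$, and pick $K\in U$ and $H\in V$ in $\Sub_\infty^{cc}(G\curvearrowright S)$. Choose a finite set $\mathcal F\subseteq G$ so large that a member $J$ of this closure lies in $U$ if $J\cap\mathcal F=K\cap\mathcal F$, and lies in $V$ if $J\cap\mathcal F=H\cap\mathcal F$.

Write $w_n=ab$, where $a=w_{\lfloor n/2\rfloor}$. Then $a$ and $b$ are independent, and $b^{-1}$ is distributed as a walk of length $\lceil n/2\rceil$ for the generating measure $g\mapsto\mu(g^{-1})$. Let $\e>0$. Apply Proposition~\ref{prop:tight} to $a$ and to $b^{-1}$, and apply Lemma~\ref{lem:shadow} to $b$, conditionally on $a$. We obtain $C$ such that the first three inequalities in \eqref{eq:good} hold with probability at least $1-\e$ for all large $n$. Take the corresponding $R$ from Proposition~\ref{prop:pp}. The last two inequalities in \eqref{eq:good} hold with probability tending to $1$, again by Proposition~\ref{prop:tight}.

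Whenever \eqref{eq:good} holds, Proposition~\ref{prop:pp} shows that $L\in V$ and $w_n^{-1}Lw_n\in U$, so that $L\in w_n(U)\cap V$. Hence $\PP(w_n(U)\cap V\ne\emptyset)\ge1-2\e$ for all large $n$.
\end{proof}

\section{Relatively quasi-convex subgroups}\label{sec:rel}

Now let $G$ be as in Theorem~\ref{thm:rel}. We use the following description from \cite{Hru}. The group $G$ has a cusp uniform action on a proper hyperbolic geodesic space $S$. This action is proper and has loxodromic elements, so it is partially WPD. A subgroup $H$ is relatively quasi-convex if and only if it has the following property.
\begin{enumerate}
\item[(Q)] For every $r\ge0$ there is $r'\geq 0$ such that, on any geodesic with endpoints in $H(s)$, each point within distance $r$ of $G(s)$ is within distance $r'$ of $H(s)$.
\end{enumerate}
This is condition (QC-3) of \cite{Hru}, which is shown there to be independent of the basepoint and of the truncated space. (Every truncated space lies in a bounded neighborhood of $G(s)$, and every such neighborhood lies in a truncated space.) In particular, (Q) is invariant under conjugation.

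\begin{proof}[Proof of Theorem~\ref{thm:rel}]
We repeat the proof of Theorem~\ref{thm:main} for this action, with ``relatively quasi-convex'' in place of ``convex cocompact''. Every subgroup acts properly. Apart from properness, convex cocompactness was used only in \eqref{eq:qc}, which is immediate from (Q), and in Proposition~\ref{prop:pp}(a). So it suffices to show, in the notation of that proposition, that $L'$ satisfies (Q) if $H'$ and $K'$ do.

After a translation by $L'$, we need only consider a geodesic $\gamma$ from $s$ to $g(s)$, where $g=g_1\cdots g_m$ is an alternating product of non-trivial elements of $H'$ and $K'$. Put $z_i=g_1\cdots g_i$ and $z_0=1$. For $0<i<m$, the elements $z_i^{-1}$ and $z_i^{-1}g$ are alternating products with first factors $g_i^{-1}$ and $g_{i+1}$, and $\gp{g_i^{-1}}{g_{i+1}}\le C_1$. By \eqref{eq:alt} and two applications of \eqref{eq:move}, we get $\gp{z_i^{-1}}{z_i^{-1}g}\le C_1+2\delta$. So, by \eqref{eq:geod}, there are points $s=p_0,p_1,\dots,p_m=g(s)$ on $\gamma$ with $\d(p_i,z_i(s))\le C_1+3\delta$.

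The subsegments of $\gamma$ between $p_{i-1}$ and $p_i$ cover $\gamma$. Since geodesic quadrangles are slim, the $i$th subsegment lies in the $\varkappa$-neighborhood of a geodesic $[z_{i-1}(s),z_i(s)]$, where $\varkappa$ does not depend on $g$. The latter geodesic is an $L'$-translate of one with endpoints in $H'(s)$ or in $K'(s)$. Given $r$, take $r'$ from (Q) for both $H'$ and $K'$, applied to the constant $r+\varkappa$. Then every point of $\gamma$ within distance $r$ of $G(s)$ is within distance $r'+\varkappa$ of $L'(s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C. Abbott and F. Dahmani, \emph{Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. \textbf{291} (2019), 555--568.

\bibitem{AH} C. Abbott and M. Hull, \emph{Random walks and quasi-convexity in acylindrically hyperbolic groups}, J. Topol. \textbf{14} (2021), 992--1026.

\bibitem{AMS} Y. Antol\'in, A. Minasyan and A. Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. \textbf{10} (2016), 1149--1210.

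\bibitem{AG} P. Azuelos and D. Gaboriau, \emph{Perfect kernel and dynamics: from Bass--Serre theory to hyperbolic groups}, arXiv:2308.05954.

\bibitem{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002), 69--89.

\bibitem{Bon} S. Bontemps, \emph{Subgroup mixing in Baumslag--Solitar groups}, arXiv:2505.07667.

\bibitem{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, arXiv:2008.02709.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{Git} R. Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra \textbf{217} (1999), 65--72.

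\bibitem{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. \textbf{4} (2022), 635--671.

\bibitem{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem{HMO} M. Hull, A. Minasyan and D. Osin, \emph{Subgroup mixing and random walks in groups acting on hyperbolic spaces}, arXiv:2407.16069.

\bibitem{MT1} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018), 187--239.

\bibitem{MT2} J. Maher and G. Tiozzo, \emph{Random walks, WPD actions, and the Cremona group}, Proc. Lond. Math. Soc. \textbf{123} (2021), 153--202.

\end{thebibliography}

\end{document}
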